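\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\Ph}{\mathrm{Ph}}
\newcommand{\SNT}{\mathrm{SNT}}
\numberwithin{equation}{section}

\begin{document}

\begin{frontmatter}

\title{An elementary counterexample to the Gray index conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iriye showed that there is an essential phantom map of infinite Gray index from $\CP^{\infty}$ to the loop space of a 3-connected space of finite type. We give a short proof of this theorem with a different space, the homotopy fiber of a map between products of Eilenberg--MacLane spaces. The computation needs only the action of the first Steenrod power on the cohomology of $\CP^{\infty}$ and the Chinese Remainder Theorem.

For this space we also recover Iriye's application to $\SNT^{\infty}$, and we determine all phantom maps of infinite Gray index from $\CP^{\infty}$ to its loop space.
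\end{abstract}

\end{frontmatter}

\section{Introduction}

We work with pointed spaces, maps and homotopies, and $p$ and $q$ always denote primes.

Let $X$ be a CW-complex with skeleta $X_k$. A map $f:X\to Y$ is a {\it phantom} map if its restriction to every $X_k$ is null homotopic; see \cite{Mc} for a survey. Such a map factors up to homotopy as
\[
X\to X/X_k\overset{f_k}{\longrightarrow}Y
\]
for each $k$. It has {\it infinite Gray index} if every $f_k$ can be taken to be phantom as well. The homotopy classes of these maps form a set $\Ph^{\infty}(X,Y)$, which is independent of the cell structure of $X$ \cite{G, LS}.

McGibbon and Strom \cite{MS} found essential phantom maps of infinite Gray index, with targets that are not of finite type. The following statement, which arose from \cite{LS} and \cite{MS}, became known as the Gray index conjecture.

\bigskip
\noindent
{\bf Conjecture 1.1.} {\it If the integral homology groups of $X$ and the homotopy groups of $Y$ are all finitely generated, then $\Ph^{\infty}(X,Y)=*$.}
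\bigskip

For nilpotent spaces of finite type the conjecture holds when $Y$ has only finitely many nonzero rational homotopy groups \cite{MS}, and when $Y$ is a simply connected finite complex \cite[Theorem 1.5]{I}. In general it is false, by the main theorem of Iriye's paper \cite{I}. Our purpose is to give an elementary proof of that theorem.

\bigskip
\noindent
{\bf Theorem 1.2} (Iriye){\bf .} {\it For some 3-connected space $Y$ of finite type, $\Ph^{\infty}(\CP^{\infty},\Omega Y)\neq *$.}
\bigskip

Let $\SNT(X)$ be the set of homotopy types whose Postnikov sections are all equivalent to the corresponding sections of $X$. Ghienne \cite{Gh} defined a decreasing filtration $\{\SNT^k(X)\}_k$ of this set, analogous to the filtration of phantom maps by the Gray index. Its intersection is written $\SNT^{\infty}(X)$. The application made in \cite{I} carries over to our space.

\bigskip
\noindent
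{\bf Corollary 1.3.} {\it The space $Y$ constructed in section 2 satisfies
\[
\SNT^{\infty}(\CP^{\infty}\times\Omega^2Y)\neq *.
\]}

Our $Y$ is an infinite loop space, and the set in Theorem 1.2 can be computed completely for it.

\bigskip
\noindent
{\bf Theorem 1.4.} {\it For the same space $Y$,
\[
\Ph^{\infty}(\CP^{\infty},\Omega Y)\cong\Big(\prod_p\Z/p\Big)\Big/\Z,
\]
where $\Z$ is embedded diagonally.}
\bigskip

Iriye's space is the fiber of a phantom map from $\Sigma^2\CP^{\infty}$ to a product of spaces which Roitberg \cite{R} obtained by mixing localizations. Its analysis requires the groups of maps from $\Sigma^2\CP^{\infty}$ to these spaces, McGibbon's classification up to homology of the self-maps of $\Sigma^2\CP^{\infty}$ \cite{Mc82}, and Morisugi's generators for them \cite{Mo}. We keep two ideas from \cite{I}. One is to realize the group $(\prod_p\Z/p)/\Z$ by means of a homotopy fiber. The other is to raise the Gray index by subtracting an integer supplied by the Chinese Remainder Theorem.

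The simplification is that Eilenberg--MacLane spaces suffice for the construction. Maps from $\CP^{\infty}$ to $\Omega Y$ are then described by one explicit homomorphism, and the Gray index can be checked from its definition. None of the results just listed is needed, and neither are localizations or $\varprojlim^1$. The use of Steenrod operations at infinitely many primes to force an integer to vanish is classical; compare Gray's phantom maps $\CP^{\infty}\to S^3$ \cite{G66}.

We write
\[
P^1_p:H^i(-;\Z)\to H^{i+2p-2}(-;\Z/p)
\]
for reduction mod $p$ followed by the first Steenrod power, or by $Sq^2$ if $p=2$. This is a stable operation, and for the generator $x\in H^2(\CP^{\infty};\Z)$ we have
\begin{equation}\label{steenrod}
P^1_p(x^n)=nx^{n+p-1}
\end{equation}
(see \cite[Section 4.L]{H}).

\section{Proof of Theorem 1.2 and Corollary 1.3}

We first isolate the arithmetic. Let $I$ be the set of pairs $(n,p)$, where $n$ is a positive integer and $p$ is a prime greater than $n$. Put
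\[
A=\prod_{n\geq1}\Z,\qquad B=\prod_{(n,p)\in I}\Z/p,
\]
and define a homomorphism $T:A\to B$ by
\[
T(a)_{1,p}=a_1-a_p \bmod p,\qquad T(a)_{n,p}=na_n \bmod p\quad(n\geq2).
\]
We identify $C=\prod_p\Z/p$ with the subgroup of $B$ in which all coordinates with $n\geq2$ vanish, and write $c_p=c_{1,p}$ for $c\in C$. For $k\in\Z$ let
\[
\bar{k}=(k\bmod p)_p=T(k,0,0,\dots)\in C.
\]
These elements form the diagonal subgroup $\Z\subset C$.

\bigskip
\noindent
{\bf Lemma 2.1.} {\it Let $c\in C$.
\begin{enumerate}
\item[(i)] If $T(a)=c$, then $a_n=0$ for all $n\geq2$, and $c=\bar{a}_1$. Hence $C\cap T(A)=\Z$.
\item[(ii)] Let $0\leq m<N$ be integers, and suppose that $c_p=0$ for all $p\leq m$. Then there is $a\in A$, with $a_n=0$ for all $n\leq m$, such that $T(a)$ and $c$ agree in every coordinate $(n,p)$ with $p\leq N$.
\end{enumerate}}

\noindent
{\bf Proof.} (i) For $n\geq2$ the integer $na_n$ is divisible by every prime greater than $n$, so it is zero. Thus $c=T(a_1,0,0,\dots)$.

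(ii) For each prime $q>m$ use the Chinese Remainder Theorem to choose $a_q$ with
\[
a_q\equiv-c_q\pmod{q},\qquad a_q\equiv0\pmod{p}\quad\text{for }q<p\leq N.
\]
Let all other $a_n$, including $a_1$, be zero. Then $T(a)_{1,p}=c_p$ for every $p$, and $T(a)_{n,p}=0$ for $2\leq n<p\leq N$. \quad $\Box$
\bigskip

Next we realize $T$ by a map of spaces. Let
\[
K=\prod_{n\geq1}K(\Z,2n+2),\qquad L=\prod_{(n,p)\in I}K(\Z/p,2n+2p),
\]
and let $\iota_n$ be the fundamental class of the factor $K(\Z,2n+2)$. Define $\theta:K\to L$ by its components
\[
\theta_{1,p}=P^1_p\iota_1-(\iota_p\bmod p),\qquad \theta_{n,p}=P^1_p\iota_n\quad(n\geq2).
\]
Let $Y$ be the homotopy fiber of $\theta$, replaced by a CW approximation. This replacement does not affect homotopy classes of maps from CW-complexes. Since $\theta$ consists of stable operations, $Y$ is an infinite loop space.

In the exact sequence
\[
\pi_{i+1}(L)\to\pi_i(Y)\to\pi_i(K)
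\]
the left group is finite, the right group is $\Z$ or $0$, and both vanish for $i\leq3$. So $Y$ is 3-connected and of finite type.

We use the fiber sequence
\begin{equation}\label{fiber}
\Omega^2Y\to\Omega^2K\overset{\Omega^2\theta}{\longrightarrow}\Omega^2L\overset{\delta}{\longrightarrow}\Omega Y\to\Omega K,
\end{equation}
in which $\delta$ is a loop map. A homotopy class of maps into $\Omega^2K$ or $\Omega^2L$ is a family of cohomology classes, so there are isomorphisms
\begin{align*}
A&\cong[\CP^{\infty},\Omega^2K], & a&\mapsto(a_nx^n)_n,\\
B&\cong[\CP^{\infty},\Omega^2L], & b&\mapsto(b_{n,p}x^{n+p-1})_{n,p}.
\end{align*}
By stability and (\ref{steenrod}), they identify $(\Omega^2\theta)_*$ with $T$.

The skeleta of $\CP^{\infty}$ are the spaces $\CP^m$ with $m\geq0$. The collapsing map $\rho_m:\CP^{\infty}\to\CP^{\infty}/\CP^m$ identifies the reduced cohomology of the quotient with the cohomology of $\CP^{\infty}$ above degree $2m$. It therefore identifies $[\CP^{\infty}/\CP^m,\Omega^2K]$ and $[\CP^{\infty}/\CP^m,\Omega^2L]$ with the subgroups
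\begin{align*}
A_m&=\{a\in A\mid a_n=0\text{ for }n\leq m\},\\
B_m&=\{b\in B\mid b_{n,p}=0\text{ for }n+p-1\leq m\}.
\end{align*}
Thus (\ref{fiber}) gives exact sequences of groups
\begin{equation}\label{exact}
A_m\overset{T}{\longrightarrow}B_m\overset{\delta_m}{\longrightarrow}[\CP^{\infty}/\CP^m,\Omega Y],
\end{equation}
where $\delta_m$ is composition with $\delta$, and $\delta_0(b)=\delta_m(b)\circ\rho_m$ for $b\in B_m$.

\bigskip
\noindent
{\bf Proof of Theorem 1.2.} By (\ref{exact}) and Lemma 2.1 (i), $\delta_0$ embeds $C/\Z$ in $[\CP^{\infty},\Omega Y]$. This group is nonzero, since $C$ is uncountable. We show that $\delta_0(c)$ is a phantom map of infinite Gray index for every $c\in C$.

Fix $m\geq0$. Choose an integer $k$ with $k\equiv c_p\pmod p$ for all $p\leq m$, and put $c'=c-\bar{k}$. Then $c'\in C\cap B_m$, and
\[
\delta_0(c)=\delta_0(c')=\delta_m(c')\circ\rho_m.
\]
It remains to check that $\delta_m(c')$ is phantom; the case $m=0$ will show that $\delta_0(c)$ is itself phantom.

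Given $N>m$, apply Lemma 2.1 (ii) to $c'$ to obtain $a\in A_m$. The nonzero coordinates of $c'-T(a)\in B_m$ all have $p>N$, so they are cohomology classes of degree $2(n+p-1)>2N$. Hence the map
\[
c'-T(a):\CP^{\infty}/\CP^m\to\Omega^2L
\]
is null homotopic on $\CP^N/\CP^m$. So is $\delta_m(c'-T(a))$, which equals $\delta_m(c')$ by (\ref{exact}). Since $N$ was arbitrary, $\delta_m(c')$ is phantom. \quad $\Box$
\bigskip

For an explicit example, take $c_2=1$ and $c_p=0$ for all odd $p$. No odd integer is divisible by every odd prime, so $c\notin\Z$. Thus
\[
\CP^{\infty}\overset{x^2}{\longrightarrow}K(\Z/2,4)\subset\Omega^2L\overset{\delta}{\longrightarrow}\Omega Y
\]
is an essential phantom map of infinite Gray index.

The corollary needs one result of Ghienne \cite[Theorem 3.6]{Gh}: the homotopy fiber of a phantom map $X\to Z$ of Gray index at least $k$ belongs to $\SNT^{k-1}(X\times\Omega Z)$. In particular, the fiber of a phantom map of infinite Gray index belongs to $\SNT^{\infty}(X\times\Omega Z)$. The argument below is that of \cite{I}, which follows Harper and Roitberg \cite{HR}, adapted to our space.

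\bigskip
\noindent
{\bf Proof of Corollary 1.3.} Choose $c\in C$ with infinitely many coordinates equal to $0$ and infinitely many equal to $1$. Let $i:F\to\CP^{\infty}$ be the homotopy fiber of $\delta_0(c)$, so that $F\in\SNT^{\infty}(\CP^{\infty}\times\Omega^2Y)$. To distinguish $F$ from $\CP^{\infty}\times\Omega^2Y$, we show that every map $s:\CP^{\infty}\to F$ is zero on $\pi_2$.

Write $(i\circ s)^*x=dx$ with $d\in\Z$. Since $d^p\equiv d\pmod p$,
\[
0=\delta_0(c)\circ i\circ s=\delta_0\big((d^pc_p)_p\big)=\delta_0(dc).
\]
Hence $dc=\bar{k}$ for an integer $k$. The coordinates with $c_p=0$ give $k=0$, and those with $c_p=1$ then give $d=0$. So $i\circ s$ is null homotopic, and $s$ factors through a map $g:\CP^{\infty}\to\Omega^2Y$.

The composite of $g$ with $\Omega^2Y\to\Omega^2K$ lies in the kernel of $T$, which is zero by Lemma 2.1 (i). Moreover $\pi_2(\Omega^2Y)\to\pi_2(\Omega^2K)$ is injective, because $\pi_5(L)=0$. Therefore $g$, and with it $s$, is zero on $\pi_2$. \quad $\Box$

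\section{Proof of Theorem 1.4}

In section 2 we showed that $C/\Z\cong\delta_0(C)\subset\Ph^{\infty}(\CP^{\infty},\Omega Y)$. Only the opposite inclusion remains.

The space $\CP^{\infty}/\CP^m$ has no odd cohomology, so $[\CP^{\infty}/\CP^m,\Omega K]=0$. By (\ref{fiber}), every $\delta_m$ is surjective. Let $b\in B$ be such that $\delta_0(b)$ is a phantom map of infinite Gray index, and fix $n\geq2$. Then there is $b'\in B_n$ for which $\delta_n(b')$ is phantom and $b-b'\in T(A)$.

For a prime $p>n$, put $W=\CP^{n+p-1}/\CP^n$. As $\delta_n(b')$ is null homotopic on $W$, the restriction of $b'$ to $W$ lifts to $\Omega^2K$. Its component
\[
b'_{n,p}x^{n+p-1}\in H^{2(n+p-1)}(W;\Z/p)\cong\Z/p
\]
is therefore the image under $P^1_p$ of a class in $H^{2n}(W;\Z)=0$. Thus $b'_{n,p}=0$ for every $p>n$. Since $b-b'\in T(A)$, there is an integer $a_n$ with
\[
b_{n,p}=na_n\bmod p\qquad\text{for every }p>n.
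\]

Choose such an $a_n$ for each $n\geq2$ and put $a_1=0$. Then $b-T(a)\in C$, and $\delta_0(b)=\delta_0(b-T(a))$ lies in $\delta_0(C)$. \quad $\Box$

\end{document}
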